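\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lw}{L^{n,\infty}}
\newcommand{\Lt}{\widetilde{L}^{n,\infty}}
\newcommand{\Xs}{X_\sigma^{n,\infty}}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Unconditional uniqueness and strong solvability of the Navier-Stokes equations in the weak $L^n$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mild solutions of the Navier-Stokes equations of arbitrary size in $\Lw(\R^n)$ are studied. Let $n\geq4$, and let the force be zero or, more generally, of the class considered by Okabe and Tsutsui. We prove uniqueness in $BC([0,T);\Lw)$ with no condition on the initial data or on the solutions. A solution in this class exists exactly when the Stokes semigroup is strongly continuous at the data. For H\"older continuous forces, every weak mild solution is a strong solution. The restriction on the force cannot be dropped: for each $n\geq3$ we construct two solutions in $C([0,T];\Lw)$ with the same data and the same force, the force being continuous in a scale critical space. For $n=3$ we prove uniqueness for a class of data containing all homogeneous ones. The unrestricted three-dimensional regularity statement is shown to be equivalent to an open question of \v{S}ver\'ak on steady flows.
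\end{abstract}
\textbf{Key words:} Navier-Stokes equations, Uniqueness, Strong solution, Lorentz spaces\\
\textbf{MSC(2020):} 35Q30; 76D05

\section{Introduction}
Let $n\geq3$. This paper concerns the Cauchy problem
\begin{equation*}\tag{N-S}
\left\{\begin{aligned}
&\pt_tu-\Delta u+u\cdot\nabla u+\nabla\pi=f &&\text{in }\R^n\times(0,T),\\
&\operatorname{div}u=0 &&\text{in }\R^n\times(0,T),\\
&u(\cdot,0)=a &&\text{in }\R^n,
\end{aligned}\right.
\end{equation*}
for the velocity $u$ and the pressure $\pi$ of a viscous incompressible fluid, where the data $a$ and the force $f$ are prescribed. We ask whether continuity in time with values in $\Lw(\R^n)$ is by itself enough for uniqueness and for strong solvability.

In $L^n(\R^n)$, solutions were constructed by Kato \cite{Kato}. Their uniqueness in $C([0,T);L^n)$ is due to Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}; see also Meyer \cite{Meyer} and Lions and Masmoudi \cite{LM}. Meyer and Yamazaki \cite{Yamazaki} proved the bilinear estimate in $\Lw$, which settles the case of small solutions in that space. For large solutions one splits the velocity into a small part and a bounded part. This is possible only in the closure $\Lt$ of $\Lw\cap L^\infty$, which does not contain $1/|x|$.

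Accordingly, the known large data theorems contain a hypothesis of this kind. Farwig, Nakatsuka and Taniuchi \cite{FNT} treat solutions with values in $\widetilde L^{3,\infty}$. Okabe and Tsutsui \cite{OT} proved local existence for $a$ in the maximal subspace $\Xs$ on which the Stokes semigroup is strongly continuous. They proved uniqueness in $BC([0,T);\Lw)$ provided that $a$, or one of the two solutions, lies in $\Lt$. They also showed that their local solutions, and their small global solutions, are strong if $\PP f$ is H\"older continuous and
\begin{equation*}\tag{A}
\PP f(t)\in\Xs .
\end{equation*}
In the global case they impose conditions on $\nabla a$ as well. Zhan \cite{Zhan} and May \cite{May} have since weakened the continuity in time, but their solutions take values in $\Lt$ or in a subspace of it.

On the negative side, uniqueness fails in $L^\infty(0,T;L^{3,\infty})$, both with a force (Albritton, Bru\'e and Colombo \cite{ABC}) and without one (Hou, Qin, Song and Zhang \cite{HQSZ}; see also \cite{CIJP}). These works do not give two solutions continuous in $L^{3,\infty}$ at $t=0$. For non-uniqueness in critical Besov classes see Fujii \cite{Fujii}.

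Our aim is to remove the hypothesis involving $\Lt$. Firstly, for $n\geq4$ we show that every weak mild solution takes values in $\Xs$, including at $t=0$ if it is continuous there. This gives unconditional uniqueness and an exact existence criterion. It also gives strong solvability without smallness, without conditions on $\nabla a$, and without (A).

The starting point is that continuity in $\Lw$ forces each $u(t)$ to solve the \emph{stationary} equations modulo $\Xs$. We prove that such a field concentrates at only finitely many points, and that its blow-ups at these points are non-zero steady flows bounded by $C/|x|$. For $n\geq4$ these flows are excluded by a theorem of Bang, Gui, Liu, Wang and Xie \cite{BGLWX}. That theorem, like its extension to Morrey bounds for $n=4,5$ by Chen, Wang, Wang, Yang and Yu \cite{CWWYY}, assumes smoothness away from one point. No such information is available for our solutions in advance.

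Secondly, the same analysis applies for $n=3$. There the existence of such steady flows is a question of \v{S}ver\'ak \cite{Sverak}, which we do not settle. We show that it is the only obstruction, and we obtain uniqueness for a class of data much larger than $\widetilde L^{3,\infty}$.

Finally, we show that unconditional uniqueness is false for general critical forces, in every dimension $n\geq3$.

The results are stated in Section 2, and Section 3 collects the tools. Section 4 deals with almost stationary fields. Sections 5 to 8 contain the proofs of the four theorems, in order.

\section{Results}
Function spaces are over $\R^n$ unless indicated, and the subscript $\sigma$ refers to solenoidal fields. We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\infty}$ for the norms of $L^p$ and $L^{p,\infty}$, $(\cdot,\cdot)$ for the duality pairing, and $\PP$ for the Helmholtz projection. The space $\widetilde L^{p,\infty}$ is the closure of $L^{p,\infty}\cap L^\infty$ in $L^{p,\infty}$. The space $\Xs$ is the closure of $\{v\in\Lw_\sigma\,;\,\Delta v\in\Lw\}$ in $\Lw$. With the convention $\nabla\cdot(u\otimes v)=u\cdot\nabla v$ for solenoidal $u$, put
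\[
F(t)=\int_0^t\PP e^{(t-s)\Delta}f(s)\,ds,\qquad
G[u,v](t)=-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot(u\otimes v)(s)\,ds .
\]
The first two definitions follow \cite{OT}.

\begin{definition}[Weak mild solution]
Let $a\in\Lw_\sigma$. A weak mild solution of (N-S) is a function $u\in BC((0,T);\Lw_\sigma)$ such that
\begin{equation*}\tag{IE}
u(t)=e^{t\Delta}a+F(t)+G[u,u](t),\qquad 0<t<T.
\end{equation*}
\end{definition}

\begin{definition}[Strong solution]
A weak mild solution is strong if $u\in C^1((0,T);\Lw_\sigma)$, $\Delta u\in C((0,T);\Lw)$, and
\[
\frac{du}{dt}-\Delta u+\PP[u\cdot\nabla u]=\PP f\quad\text{in }\Lw_\sigma,\qquad 0<t<T.
\]
\end{definition}

We use the forces of the local theory in \cite{OT}:
\begin{equation*}\tag{F}
\begin{gathered}
f\in C([0,T);Y),\ \text{ where $Y$ is one of}\\
\widetilde L^{\frac n3,\infty}\ \ (n\geq4),\qquad L^1\ \ (n=3),\qquad L^{p,\infty}\ \ (\tfrac n3<p\leq n).
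\end{gathered}
\end{equation*}

\begin{theorem}\label{thm;main}
Let $n\geq4$, let $a\in\Lw_\sigma$, and assume (F).

(i) Every weak mild solution of (N-S) belongs to $BC((0,T);\Xs)$.

(ii) There is at most one weak mild solution in $BC([0,T);\Lw_\sigma)$.

(iii) There is a weak mild solution in $BC([0,T');\Lw_\sigma)$ for some $T'>0$ if and only if $a\in\Xs$.
\end{theorem}

\begin{remark}\rm
Assertions (ii) and (iii) are known when $a\in\Lt$ \cite[Theorems 2.3 and 2.5]{OT}. Without that assumption they appear to be new even for $f=0$. The proof also shows that for $n\geq4$ the unforced stationary equations have no non-zero distributional solution in $\Lw(\R^n)$.
\end{remark}

\begin{theorem}\label{thm;strong}
Let $a\in\Lw_\sigma$, and let $\PP f$ be H\"older continuous on compact subintervals of $[0,T)$ with values in $\Lw_\sigma$.

(i) If $n\geq4$, every weak mild solution of (N-S) is a strong solution.

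(ii) For $n\geq3$ there is $\ep_*=\ep_*(n)>0$ such that a weak mild solution $v$ with $\sup_t\|v(t)\|_{n,\infty}\leq\ep_*$ is strong. If $n\geq4$, such a $v$ is the only weak mild solution.
\end{theorem}

\begin{remark}\rm
For small $a$ and $f$, a global solution $v$ as in (ii) is constructed in \cite[Theorem 2.1 (i), (v)]{OT}. Thus parts (iv) and (vii) of that theorem hold without (A), without any condition on $\nabla a$, and without the additional integrability of $f$. Assertion (i) settles, for $n\geq4$, the issue raised in item (iii) of the remark following that theorem.
\end{remark}

For the three-dimensional case we need some more terms.

\begin{definition}
A steady state is a field $U\in\Lw_\sigma$ with $(U,\Delta\varphi)+(U\otimes U,\nabla\varphi)=0$ for all $\varphi\in C^\infty_{0,\sigma}(\R^n)$. It is called singular if $U\neq0$ and $|U(x)|\leq C/|x|$ for some $C$. A tangent field of $v\in\Lw$ at $z\in\R^n$ is a weak $*$ limit of $r_kv(z+r_k\,\cdot)$ for some sequence $r_k\searrow0$.
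\end{definition}

\v{S}ver\'ak's question is whether a singular steady state exists in $\R^3$; see \cite{Sverak} and the introduction of \cite{BGLWX}. The Landau solutions do not qualify, because they carry a point force at the origin.

\begin{theorem}\label{thm;three}
Let $n=3$, assume (F), and let $u$ be a weak mild solution. Put $I=[0,T)$ if $u$ is continuous in $L^{3,\infty}$ at $t=0$, and $I=(0,T)$ otherwise.

(i) There is a finite set $\Sigma\subset\R^3$, independent of $t\in I$, such that every tangent field of $u(t)$ at a point of $\Sigma$ is a singular steady state, and such that $u\in BC(I;X_\sigma^{3,\infty})$ if $\Sigma=\emptyset$.

(ii) Suppose that $a$ has at each point at least one tangent field which is homogeneous of degree $-1$, the zero field being allowed. Then Theorem \ref{thm;main} (ii) and (iii) hold for this $a$.

(iii) If $\R^3$ has no singular steady state, then all assertions of Theorems \ref{thm;main} and \ref{thm;strong} hold for $n=3$. If it has one, then Theorem \ref{thm;main} (i), (iii) and Theorem \ref{thm;strong} (i) fail for $n=3$ and $f=0$.
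\end{theorem}

\begin{remark}\rm
Assertion (ii) applies to every finite sum $a=b+\sum_jh_j(\cdot-z_j)$, where $b\in\widetilde L^{3,\infty}$ is solenoidal and the $h_j\in L^{3,\infty}_\sigma$ are homogeneous of degree $-1$ and of any size.
\end{remark}

The last theorem shows that $\widetilde L^{\frac n3,\infty}$ cannot be replaced by $L^{\frac n3,\infty}$ in Theorem \ref{thm;main}. It also shows that uniqueness fails in three dimensions for the forces of Yamazaki \cite{Yamazaki}.

\begin{theorem}\label{thm;non}
Let $n\geq3$. There exist $T>0$, $a\in\Lw_\sigma$ and a force
\[
f\in C([0,T];L^{\frac n3,\infty})\quad(n\geq4),\qquad
f=\nabla\cdot\mathcal F,\ \ \mathcal F\in C([0,T];L^{\frac32,\infty})\quad(n=3),
\]
for which (N-S) has two distinct weak mild solutions in $C([0,T];\Lw_\sigma)$.
\end{theorem}

\section{Preliminaries}
\subsection{Critical estimates}
Besides the usual $L^p$-$L^q$ estimates of $e^{t\Delta}$, we use
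\begin{gather}
\|G[u,v](t)\|_{n,\infty}\leq C\sup_{0<s<t}\|u(s)\|_{n,\infty}\sup_{0<s<t}\|v(s)\|_{n,\infty},\label{eq;meyer}\\
\|e^{t\Delta}\PP\nabla\cdot g\|_{p,\infty}\leq Ct^{-\frac12}\|g\|_{p,\infty},\qquad1<p<\infty.\label{eq;oseen}
\end{gather}
For \eqref{eq;meyer} see \cite{Meyer,Yamazaki}. The following facts are Theorem 2.2, Lemma 3.5 with the remark after it, and Theorem 2.3 of \cite{OT}.

\begin{proposition}\label{prop;OT}
(i) A field $b\in\Lw_\sigma$ lies in $\Xs$ if and only if $\|e^{t\Delta}b-b\|_{n,\infty}\to0$ as $t\searrow0$. In particular $\Xs\subset\Lt$.

(ii) Under (F), we have $F\in C([0,T);\Xs)$ and $F(0)=0$. If $v\in\Lt$ is independent of time, then $\|G[v,v](t)\|_{n,\infty}\to0$ as $t\searrow0$.

(iii) Under (F), each $a\in\Xs$ admits a weak mild solution in $BC([0,T');\Xs)$ for some $T'>0$.
\end{proposition}

The standard splitting argument will be used in the following form.

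\begin{lemma}\label{lem;linear}
Let $u,v\in C([0,T_1];\Lt)$, and let $w,w_0\in C([0,T_1];\Lw)$ satisfy $w=w_0+G[u,w]+G[w,v]$. Then $\sup_t\|w\|_{n,\infty}\leq C\sup_t\|w_0\|_{n,\infty}$. The constant depends on $u,v,T_1$, and is unchanged if $u$ or $v$ is translated in $x$.
\end{lemma}
\begin{proof}
Let $\eta>0$. The ranges of $u$ and $v$ are compact in $\Lt$. Hence there is $\lambda$ such that $u1_{\{|u|>\lambda\}}$ and $v1_{\{|v|>\lambda\}}$ have $\Lw$-norm at most $\eta$ for all $t$. By \eqref{eq;meyer} and \eqref{eq;oseen}, the number $K=\sup_te^{-\gamma t}\|w(t)\|_{n,\infty}$ satisfies
\[
K\leq\sup_t\|w_0\|_{n,\infty}+C(\eta+\lambda\gamma^{-\frac12})K .
\]
Take $\eta$ small and then $\gamma$ large.
\end{proof}

\subsection{Stationary equations}
For $v\in\Lw$ let $\cB(v)=-(-\Delta)^{-1}\PP\nabla\cdot(v\otimes v)$. This is the convolution of $v\otimes v$ with a kernel bounded by $C|x|^{1-n}$, and $\nabla\cB(v)$ is a singular integral of $v\otimes v$. Hence
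\[
\|\cB(v)\|_{n,\infty}+\|\nabla\cB(v)\|_{\frac n2,\infty}\leq C\|v\|_{n,\infty}^2 .
\]
The map $\cB$ commutes with the rescalings $v\mapsto rv(z+r\,\cdot)$, and for time independent $v$
\begin{equation}\label{eq;GB}
G[v,v](t)=(I-e^{t\Delta})\cB(v).
\end{equation}
Since $\Lw$ contains no non-zero polynomial, $U\in\Lw_\sigma$ is a steady state if and only if $U=\cB(U)$. A singular steady state is smooth away from the origin, by the interior regularity of bounded solutions. So the following two results apply to it.

\begin{proposition}\label{prop;rigid}
(i) {\rm(\cite[Theorem 1.1 (i)]{BGLWX})} For $n\geq4$, a smooth solution of the unforced stationary equations in $\R^n\setminus\{0\}$ with $|U(x)|\leq C/|x|$ is zero. Thus there is no singular steady state.

(ii) {\rm(\cite{Sverak})} A non-zero smooth solution in $\R^3\setminus\{0\}$ which is homogeneous of degree $-1$ is a Landau solution. Thus no singular steady state in $\R^3$ is homogeneous.
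\end{proposition}

\begin{lemma}\label{lem;compact}
Let $v_k$ be bounded in $\Lw_\sigma$, and let $v_k-\cB(v_k)\to0$ in $L^2_{loc}$. Then a subsequence of $v_k$ converges in $L^2_{loc}$ to a steady state.
\end{lemma}
\begin{proof}
By Rellich's theorem, $\cB(v_k)$, and hence $v_k$, is precompact in $L^1_{loc}$. Since $n>2$, a subsequence converges in $L^2_{loc}$ to some $U\in\Lw_\sigma$. We can then pass to the limit in $(\cB(v_k),\Delta\varphi)+(v_k\otimes v_k,\nabla\varphi)=0$.
\end{proof}

\subsection{Abstract evolution equations}
The next result needs no density of the domain. It is the reason why (A) can be omitted.

\begin{proposition}[Sinestrari \cite{Sinestrari}; {\cite[Theorem 4.3.1]{Lunardi}}]\label{prop;abstract}
Let $A$ be a sectorial operator in a Banach space $X$, let $x\in X$, and let $g:[0,T_1]\to X$ be H\"older continuous. Then $u(t)=e^{tA}x+\int_0^te^{(t-s)A}g(s)\,ds$ belongs to $C^1((0,T_1];X)\cap C((0,T_1];D(A))$, and $u'=Au+g$ for $t>0$.
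\end{proposition}

\section{Almost stationary fields}
In this section $n\geq3$. For $v\in\Lw$ put
\[
E(v;x,r)=r^{2-n}\int_{B_r(x)}|v|^2dy,\qquad
d(v,z)=\limsup_{x\to z,\ r\to0}E(v;x,r)^{\frac12}.
\]
For every measurable set $S$ we have
\begin{equation}\label{eq;set}
\int_S|v|^2dy\leq C\|v\|_{n,\infty}^2|S|^{1-\frac2n}.
\end{equation}
Thus $E(v;x,r)\leq C\|v\|_{n,\infty}^2$, and $d(\cdot,z)$ is a continuous seminorm on $\Lw$. It also follows that
\begin{equation}\label{eq;tilde}
\lim_{r\to0}\sup_xE(b;x,r)=0\qquad\text{for }b\in\Lt.
\end{equation}

We begin with a Morrey type variant of the small data criterion of Kim and Kozono \cite{KK}. The proof combines Hedberg's inequality \cite{Hedberg} with Rubio de Francia's iteration of the maximal operator $\cM$.

\begin{lemma}\label{lem;eps}
There is $\ep_0=\ep_0(n)>0$ with the following properties. Let $v\in\Lw_\sigma$ and $b=v-\cB(v)$.

(i) Suppose that, for some $r_0>0$, $E(v;x,r)\leq\ep_0$ for all $x$ and all $r\leq r_0$. If $b\in\Lt$, then $v\in\Lt$. If $b=0$, then $v\in L^\infty$.

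(ii) Suppose that $b=0$ and that, for some $c>0$, $E(v;x,r)\leq\ep_0$ whenever $r\leq c|x|$. Then $|v(x)|\leq C/|x|$.
\end{lemma}
\begin{proof}
Put $g=|v|^2$, and let $\varrho(x)$ be $r_0$ in case (i) and $c|x|$ in case (ii). For $r\leq\varrho(x)$ we have $E(v;x,r)\leq\min\{Cr^2\cM g(x),\ep_0\}$. Therefore
\[
|\cB(v)(x)|\leq C\int_0^\infty E(v;x,r)\frac{dr}{r^2}
\leq C\bigl(\ep_0\cM g(x)\bigr)^{\frac12}+\frac{C\|v\|_{n,\infty}^2}{\varrho(x)}.
\]
Hence $g\leq\eta\cM g+h$, where $\eta=C\ep_0$ and $h=C(\|v\|_{n,\infty}^4\varrho^{-2}+|b|^2)$.

Since $n>2$, the operator $\cM$ is bounded on $L^{\frac n2,\infty}$, on $L^\infty$, and on $|x|^{-2}L^\infty$. Fix $\ep_0$ so that $\eta\cM$ has norm at most $1/2$ on each of them. Then $(\eta\cM)^kg\to0$ in $L^{\frac n2,\infty}$, and iteration gives
\[
g\leq\sum_{j\geq0}(\eta\cM)^jh\qquad\text{a.e.}
\]
This proves both assertions with $b=0$.

If $b\in\Lt$, then $h$ is dominated by a constant plus a function which is arbitrarily small in $L^{\frac n2,\infty}$. So $g\leq\lambda+g_1$, with a constant $\lambda$ and with $\|g_1\|_{\frac n2,\infty}$ arbitrarily small. On $\{g>2\lambda\}$ we have $g\leq2g_1$. Hence $v\in\Lt$.
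\end{proof}

The monotone quantity in the next proof goes back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} and Struwe \cite{Struwe}. For $n=5$ it is combined with a blow-down argument in \cite{CWWYY}. The case $n=3$ is classical.

\begin{lemma}\label{lem;liouville}
A steady state $U\in\Lt$ is zero.
\end{lemma}
\begin{proof}
By \eqref{eq;tilde} and Lemma \ref{lem;eps}, $U$ is bounded. Both $\nabla U$ and the pressure $p=\sum R_iR_j(U_iU_j)$ are singular integrals of $U\otimes U$. By induction $U,p\in W^{k,q}$ for all $k$ and $n<q<\infty$. So they are smooth and vanish at infinity. The head pressure $\theta=\frac12|U|^2+p$ satisfies
\[
\Delta\theta-U\cdot\nabla\theta=|\omega|^2:=\frac12\sum_{i,j}(\pt_iU_j-\pt_jU_i)^2 .
\]
Thus $\theta\leq0$ by the maximum principle, and
\begin{equation}\label{eq;head}
\int|\omega|^2\phi\,dx=\int\theta\,(\Delta\phi+U\cdot\nabla\phi)\,dx,\qquad\phi\in C_0^\infty .
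\end{equation}
It suffices to show $\omega=0$, for then $U$ is harmonic.

If $n=3$, then $\theta\in L^2$ and $U\in L^4$. For a cut-off function at scale $R$, the right side of \eqref{eq;head} is $O(R^{-\frac12}+R^{-\frac14})$. So $\omega=0$.

Let $n\geq4$, and put $U_r=U\cdot x/|x|$. Multiply the equation by $x$ and integrate over $B_r=B_r(0)$. The viscous term drops out because $\Delta U$ is solenoidal, and we get
\[
r\int_{\pt B_r}(U_r^2+p)\,dS=\int_{B_r}(|U|^2+np)\,dx .
\]
Consequently $J(r)=r^{2-n}\int_{B_r}(|U|^2+np)\,dx$ satisfies
\[
J'(r)=r^{2-n}\int_{\pt B_r}\bigl(2\theta-(n-2)U_r^2\bigr)dS,\qquad J(+0)=0.
\]
As $|U|^2,p\in L^{\frac n2,\infty}$, it follows that
\begin{equation}\label{eq;mono}
2\int_{B_R}|\theta||x|^{2-n}dx\leq-J(R)\leq C\qquad\text{for all }R>0.
\end{equation}

Let $U^R=RU(R\,\cdot)$, with corresponding $p^R,\theta^R,\omega^R$, and let $R\to\infty$. By \eqref{eq;mono} and dominated convergence,
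\[
\int_{B_\rho}|\theta^R|\,dx=R^{2-n}\int_{B_{\rho R}}|\theta|\,dx\to0\qquad\text{for each }\rho>0.
\]
Since $\theta^R$ is bounded in $L^{\frac n2,\infty}$ and $n/2>3/2$, we have $\theta^R\to0$ in $L^{3/2}_{loc}$. Also $U^R$ is bounded in $L^3_{loc}$. So \eqref{eq;head} gives $\omega^R\to0$ in $L^2_{loc}$. Every limit of $U^R$ provided by Lemma \ref{lem;compact} is therefore harmonic, hence zero.

Thus $U^R\otimes U^R$, and with it $p^R$, tends to zero weakly $*$ in $L^{\frac n2,\infty}$. Hence $J(R)=\int_{B_1}(|U^R|^2+np^R)\,dx\to0$. Now \eqref{eq;mono} gives $\theta=0$, and so $\omega=0$.
\end{proof}

The following proposition is the main step. Counting concentration points by the weak $L^n$ norm is familiar from the theory of Leray-Hopf solutions; see Choe, Wolf and Yang \cite{CWY}. Here no local energy inequality is available, and Lemma \ref{lem;liouville} takes its place.

\begin{proposition}\label{prop;structure}
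Let $v\in\Lw_\sigma$ satisfy $v-\cB(v)\in\Lt$, and put $\Sigma(v)=\{z\,;\,d(v,z)>0\}$.

(i) The set $\Sigma(v)$ is finite, and $d(v,z)^2\geq\ep_0$ for $z\in\Sigma(v)$.

(ii) If $\Sigma(v)=\emptyset$, then $v\in\Lt$.

(iii) Every tangent field of $v$ at a point of $\Sigma(v)$ is a singular steady state.
\end{proposition}
\begin{proof}
Call $B_r(x)$ \emph{bad} for a field $w$ if $E(w;x,r)>\ep_0$. By \eqref{eq;tilde} and Lemma \ref{lem;compact}, for any $x_k\in\R^n$ and $r_k\to0$ a subsequence of
\begin{equation}\label{eq;blow}
v_k=r_kv(x_k+r_k\,\cdot)
\end{equation}
converges in $L^2_{loc}$ to a steady state.

\emph{Step 1.} We claim that there are $\bar r>0$ and $\kappa\in(0,\frac12)$ such that every bad ball $B_r(x)$ of $v$ with $r\leq\bar r$ has a successor. By this we mean a bad ball $B_{r'}(x')$ with
\[
\kappa r\leq r'\leq r/2,\qquad|x'-x|\leq r/\kappa .
\]
Otherwise there are bad balls $B_{r_k}(x_k)$ with $r_k\to0$ which have no successor for $\kappa=1/k$. A limit $U$ of \eqref{eq;blow} satisfies $E(U;0,1)\geq\ep_0$, so $U\neq0$. By Lemmas \ref{lem;eps} (i) and \ref{lem;liouville}, $U$ has a bad ball $B_\rho(y)$ with $\rho\leq1/2$. For large $k$, the ball $B_{r_k\rho}(x_k+r_ky)$ is then a successor of $B_{r_k}(x_k)$. This is a contradiction.

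\emph{Step 2.} Starting from any bad ball of radius at most $\bar r$, we obtain a chain of successors $B_{r_j}(x_j)$. The centers converge to a point $z$ with $|z-x_j|\leq2r_j/\kappa$. Let $S$ be the set of all points obtained in this way. Then $d(v,z)^2\geq\ep_0$ on $S$, and
\begin{equation}\label{eq;near}
\operatorname{dist}(x,S)\leq2r/\kappa\qquad\text{for every bad ball $B_r(x)$ with }r\leq\bar r.
\end{equation}
Let $z\in S$ and let $\rho$ be small. Choose $j$ with $3r_{j+1}/\kappa<\rho\leq3r_j/\kappa$. Then $B_{r_{j+1}}(x_{j+1})\subset B_\rho(z)$ and $r_{j+1}\geq\kappa^2\rho/3$. Hence
\begin{equation}\label{eq;density}
E(v;z,\rho)\geq c_0:=(\kappa^2/3)^{n-2}\ep_0\qquad\text{for all small }\rho.
\end{equation}
Given $N$ points of $S$, apply \eqref{eq;set} to the union of disjoint balls around them with a common small radius. We get $Nc_0\leq C\|v\|_{n,\infty}^2N^{1-\frac2n}$. So $S$ is finite. If $S$ is empty, there is no bad ball of radius at most $\bar r$, and Lemma \ref{lem;eps} gives $v\in\Lt$.

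\emph{Step 3.} Let $U$ be a limit of \eqref{eq;blow} with $x_k\to z$. If $B_\rho(y)$ is bad for $U$, then \eqref{eq;near} gives
\[
\operatorname{dist}(x_k+r_ky,S)\leq2r_k\rho/\kappa\qquad\text{for large }k.
\]
If $z\notin S$, this is impossible. Then $U$ has no bad ball, and $U=0$ by Lemmas \ref{lem;eps} and \ref{lem;liouville}. Hence $d(v,z)=0$. This shows $S=\Sigma(v)$, and proves (i) and (ii).

If $x_k=z\in S$, the same inequality gives $|y|\leq2\rho/\kappa$, because $S$ is finite. So Lemma \ref{lem;eps} (ii) applies with $c=\kappa/3$, and $|U(x)|\leq C/|x|$. By \eqref{eq;density}, $U\neq0$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm;main}}
The next lemma connects the evolution problem with Section 4. The interval $I$ is defined as in Theorem \ref{thm;three}. Note that $u(t)\to a$ in the sense of distributions, so $u(0)=a$ when $0\in I$.

\begin{lemma}\label{lem;compat}
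Let $n\geq3$, assume (F), and let $u$ be a weak mild solution. Then $u(t)-\cB(u(t))\in\Xs$ for every $t\in I$. If moreover $\Sigma(u(t))=\emptyset$, then $u(t)\in\Xs$.
\end{lemma}
\begin{proof}
Put $v=u(t)$ and $\tilde u=u(t+\cdot)$. By (IE),
\[
u(t+\tau)=e^{\tau\Delta}v+\bigl[F(t+\tau)-e^{\tau\Delta}F(t)\bigr]+G[\tilde u,\tilde u](\tau).
\]
Let $\tau\searrow0$. The bracket tends to zero in $\Lw$ by Proposition \ref{prop;OT}. So does $G[\tilde u,\tilde u](\tau)-G[v,v](\tau)$, by \eqref{eq;meyer} and the continuity of $u$. In view of \eqref{eq;GB},
\[
(e^{\tau\Delta}-I)\bigl(v-\cB(v)\bigr)=e^{\tau\Delta}v-v+G[v,v](\tau)\to0\quad\text{in }\Lw .
\]
Hence $v-\cB(v)\in\Xs$. If $\Sigma(v)=\emptyset$, then $v\in\Lt$ by Proposition \ref{prop;structure}. In that case $G[v,v](\tau)\to0$, and the last display gives $v\in\Xs$.
\end{proof}

Let $n\geq4$. By Lemma \ref{lem;compat}, Proposition \ref{prop;structure} (iii) and Proposition \ref{prop;rigid} (i), the set $\Sigma(u(t))$ is empty for all $t\in I$. So $u\in BC(I;\Xs)$. This proves (i) and the necessity in (iii). The sufficiency is Proposition \ref{prop;OT} (iii).

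If $u$ and $v$ are two solutions as in (ii), both lie in $C([0,T);\Lt)$. Their difference $w$ satisfies $w=G[u,w]+G[w,v]$, so $w=0$ by Lemma \ref{lem;linear}. \qed

\section{Proof of Theorem \ref{thm;strong}}
Replacing $f$ by $\PP f$, we may assume (F) with $p=n$.

\subsection{Regularity}
We show, for $n\geq3$, that a weak mild solution $u\in C((0,T);\Lt)$ is strong. This covers (i), by Theorem \ref{thm;main}. It also covers the first assertion of (ii). Indeed, for small $\ep_*$ we have $E(v(t);x,r)\leq\ep_0$ for all $x$ and $r$, so Lemmas \ref{lem;compat} and \ref{lem;eps} give $v(t)\in\Lt$.

Fix $0<t_0<t_1<T$ and write $d_hg=g(\cdot+h)-g$ for $h\in\R^n$. The function $w=(t-t_0)d_hu$ vanishes at $t_0$ and solves
\[
\pt_tw-\Delta w+\PP\nabla\cdot\bigl(u(\cdot+h)\otimes w+w\otimes u\bigr)=d_h\bigl(u+(t-t_0)\PP f\bigr).
\]
Since $\|e^{s\Delta}d_hg\|_{n,\infty}\leq C|h|s^{-\frac12}\|g\|_{n,\infty}$, Lemma \ref{lem;linear} gives $\|w\|_{n,\infty}\leq C|h|$ on $[t_0,t_1]$. Thus $\|\nabla u\|_{n,\infty}$ is locally bounded on $(0,T)$. By the Sobolev embedding so is $\|u\|_{4n}$. The estimates
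\[
\|e^{s\Delta}\PP\nabla\cdot(u\otimes u)\|_\infty\leq Cs^{-\frac34}\|u\|_{4n}^2,\qquad
\|e^{s\Delta}g\|_\infty\leq Cs^{-\frac12}\|g\|_{n,\infty}
\]
then show that $\|u\|_\infty$ is locally bounded as well.

Hence $g=\PP f-\PP[u\cdot\nabla u]$ is locally bounded in $\Lw_\sigma$, and
\[
u(t)=e^{(t-t_0)\Delta}u(t_0)+\int_{t_0}^te^{(t-s)\Delta}g(s)\,ds .
\]
Consider the norm $\|\cdot\|_\infty+\|\nabla\cdot\|_{n,\infty}$. As operators from $\Lw$ into this norm, $e^{s\Delta}$ is bounded by $Cs^{-1/2}$, and $(e^{\tau\Delta}-I)e^{s\Delta}$ by $C\tau^{1/4}s^{-3/4}$. So $u$ is locally H\"older continuous on $(0,T)$ in this norm. Consequently $g$ is locally H\"older continuous in $\Lw_\sigma$, and Proposition \ref{prop;abstract} shows that $u$ is strong.

\subsection{Uniqueness of the small solution}
We use an energy argument in the spirit of \cite{LM,Zhan}. Let $n\geq4$, let $u$ be any weak mild solution, and put $w=u-v=G[u,w]+G[w,v]$. By \eqref{eq;oseen} and H\"older's inequality we obtain successively
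\[
\|w(t)\|_{\frac nj,\infty}\leq Ct^{\frac{j-1}2},\qquad j=1,\dots,n-1.
\]
By interpolation $w$ is locally bounded in $L^2$, and $\|w(t)\|_2\to0$ as $t\searrow0$.

On compact subintervals of $(0,T)$, both $u$ and $v$ are bounded, so $u\otimes w+w\otimes v$ is bounded in $L^2$. The energy identity for the Stokes system therefore holds there:
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=(w\cdot\nabla w,v)\leq C\ep_*\|\nabla w\|_2^2 .
\]
Here we used the embedding $\dot H^1\subset L^{\frac{2n}{n-2},2}$. If $C\ep_*\leq1$, then $\|w\|_2$ is non-increasing, and $w=0$. \qed

\section{Proof of Theorem \ref{thm;three}}
(i) By Lemma \ref{lem;compat}, Proposition \ref{prop;structure} applies to each $u(t)$, $t\in I$. For fixed $z$, the continuous function $t\mapsto d(u(t),z)$ takes no value in $(0,\sqrt{\ep_0})$. Hence $\Sigma=\Sigma(u(t))$ does not depend on $t$. The remaining claims follow from the same lemma and proposition.

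(ii) If $u$ is continuous at $t=0$, then $\Sigma=\Sigma(a)$. This set is empty by the hypothesis and Proposition \ref{prop;rigid} (ii). So $u\in BC([0,T);X_\sigma^{3,\infty})$, and we conclude as in Section 5.

(iii) In Sections 5 and 6, the assumption $n\geq4$ served only to exclude singular steady states. This gives the first claim. Conversely, let $U$ be a singular steady state. By \eqref{eq;GB}, $u(t)\equiv U$ is a weak mild solution with $a=U$ and $f=0$. By Lemma \ref{lem;liouville}, $U\notin X_\sigma^{3,\infty}$. In particular $\Delta U\notin L^{3,\infty}$, so $u$ is not strong. \qed

\section{Proof of Theorem \ref{thm;non}}
For a solenoidal field $V$ put
\[
M_Vw=\PP\nabla\cdot(V\otimes w+w\otimes V),\qquad L_V=\Delta-M_V .
\]
We use a device which goes back to Golovkin \cite{Golovkin}. If
\begin{equation}\label{eq;lin}
\pt_tw=L_{\bar u(t)}w,\qquad w(0)=0,
\end{equation}
then $\bar u+w$ and $\bar u-w$ both solve (N-S) with $a=\bar u(0)$ and
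\begin{equation}\label{eq;force}
f=\pt_t\bar u-\Delta\bar u+\nabla\cdot(\bar u\otimes\bar u+w\otimes w).
\end{equation}
So we need a non-zero solution of \eqref{eq;lin}.

A self-similar $\bar u$, as in \cite{ABC}, is not continuous at $t=0$. Instead, $\bar u$ will consist of infinitely many distant bubbles of decreasing size, all close to the threshold of linear instability. A small change of amplitude turns the instability of a bubble on or off, and this is compatible with continuity in $\Lw$. Each bubble in turn amplifies $w$ and passes a signal to the next larger one.

\subsection{Profiles near the threshold of instability}
Call $V\in C^\infty_{0,\sigma}$ \emph{unstable} if $L_V$ has an eigenvalue with positive real part in the complexification of $L^2_\sigma$.

We shall use the following principle. Let $K_j(\mu)$ and $K(\mu)$ be compact operators, holomorphic in $\operatorname{Re}\mu>0$, with $K_j\to K$ locally uniformly in norm. Suppose that $I+K(\mu)$ is invertible for some $\mu$ but not for $\mu_0$. Then, for large $j$, $I+K_j(\mu)$ fails to be invertible at some $\mu$. Indeed, $\mu_0$ is an isolated singularity by the analytic Fredholm theorem. If the claim were false, the maximum principle on a small disc would bound $(I+K_j(\mu_0))^{-1}$ along a subsequence, which is impossible.

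The next lemma adapts the vortex ring construction of \cite{ABC}.

\begin{lemma}\label{lem;unstable}
For each $n\geq3$ there is an unstable $V\in C^\infty_{0,\sigma}(\R^n)$.
\end{lemma}
\begin{proof}
We start from Vishik's vortex \cite{Vishik}, in the form given in \cite[Theorem 2.1, Proposition 2.2]{ABC}. There are a circular flow $V_0\in C^\infty_{0,\sigma}(\R^2)$ and $m\geq2$ such that $-V_0\cdot\nabla-\mathcal K$ has an eigenvalue with positive real part on the $m$-fold symmetric functions in $L^2(\R^2)$. Here $\mathcal K\omega=w_\omega\cdot\nabla\operatorname{curl}V_0$ is compact, and $w_\omega$ is the $m$-fold symmetric velocity with vorticity $\omega$.

The resolvents $(\mu-\nu\Delta+V_0\cdot\nabla)^{-1}$ are bounded by $1/\operatorname{Re}\mu$. As $\nu\searrow0$ they converge strongly to the one with $\nu=0$, since test functions form a core of $V_0\cdot\nabla$. Their products with $\mathcal K$ therefore converge in norm, locally uniformly in $\mu$. By the principle above, there are $\nu>0$, $\operatorname{Re}\mu>0$ and $\omega\neq0$ with $(\mu-\nu\Delta+V_0\cdot\nabla+\mathcal K)\omega=0$. The symmetric solenoidal field $-(\mu-\nu\Delta)^{-1}M_{V_0}w_\omega\in H^1$ has vorticity $\omega$, so it equals $w_\omega$. Thus $V_1=V_0/\nu$ is unstable in $\R^2$.

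Now write $x=(x',x_n)$ and $y=(|x'|-R,x_n)$. An $O(n-1)$-equivariant field on $\R^n$ is a planar field $w(y)$ on $\{y_1>-R\}$. It is solenoidal when $\operatorname{div}_y(\sigma_Rw)=0$, where $\sigma_R=(1+y_1/R)^{n-2}$. For large $R$, the field $V^R=V_1/\sigma_R$ thus defines an element of $C^\infty_{0,\sigma}(\R^n)$. Let $D$ be a disc containing the support of $V_1$. For $g\in L^2(D)$ let $w=(\mu-\Delta)^{-1}M_{V^R}g$, computed in $\R^n$, and set $K_R(\mu)g=w|_D$. For equivariant solenoidal $\varphi$,
\[
\int\Bigl(\mu w\cdot\varphi+\nabla w:\nabla\varphi+\frac{(n-2)w_1\varphi_1}{(R+y_1)^2}\Bigr)\sigma_R\,dy
=-\int(V^R\otimes g+g\otimes V^R):\nabla\varphi\,\sigma_R\,dy .
\]
Define $K_\infty(\mu)$ in the same way in $\R^2$, using $V_1$. All these operators are compact.

Let $R\to\infty$, $\mu_R\to\mu$ with $\operatorname{Re}\mu>0$, and $g_R\rightharpoonup g$. Taking $\varphi$ to be the complex conjugate of $w$ bounds $\int(|w|^2+|\nabla w|^2)\sigma_R\,dy$. So the local weak limits of $w$ are solenoidal and lie in $H^1(\R^2)$. Testing with $\varphi/\sigma_R$, $\varphi\in C^\infty_{0,\sigma}(\R^2)$, identifies them with the planar solution. By Rellich's theorem, $K_R(\mu_R)g_R\to K_\infty(\mu)g$ strongly. Hence $K_R\to K_\infty$ locally uniformly in norm.

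The operator $I+K_\infty(\mu)$ is invertible for large $\mu$, but not at the unstable eigenvalue of $V_1$. So for large $R$ there are $\operatorname{Re}\mu>0$ and $g\neq0$ with $K_R(\mu)g=-g$. The corresponding $w$ is an eigenfunction of $L_{V^R}$.
\end{proof}

\begin{lemma}\label{lem;threshold}
There are multiples $V_*$ and $V_l^\pm$ $(l\geq1)$ of $V$, with $V_l^\pm\to V_*$, such that the following holds. The field $V_l^+$ is unstable, the spectral projection $\Pi_l$ of $L_{V_l^+}$ for $\operatorname{Re}\mu>0$ has finite rank, and on $L^2_\sigma$
\[
\|e^{\tau L_{V_l^-}}\|+\|e^{\tau L_{V_l^+}}(I-\Pi_l)\|\leq C_l(1+\tau)^{C_l},\qquad\tau\geq0.
\]
\end{lemma}
\begin{proof}
Consider $K(\mu)=(\mu-\Delta)^{-1}M_V$ on the closed sector $|\arg\mu|\leq3\pi/4$, including $\mu=0$. It is a multiplication by $V$ followed by a Fourier multiplier bounded by $C|\xi|/(|\mu|+|\xi|^2)$. Since $|\xi|^{-1}\in L^2_{loc}$, its truncations to $|\xi|\leq\rho$ are Hilbert-Schmidt and continuous in $\mu$. They converge uniformly as $\rho\to\infty$. So $K(\mu)$ is compact and norm continuous. It is holomorphic inside the sector and tends to zero at infinity.

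For $s$ outside a discrete set, $I+sK(0)$ is invertible. For such $s$, the resolvent
\[
(\mu-L_{sV})^{-1}=(I+sK(\mu))^{-1}(\mu-\Delta)^{-1}
\]
has finitely many poles in $|\arg\mu|\leq2\pi/3$, all of finite rank. It is $O(1/|\mu|)$ near $0$ and near $\infty$. Therefore $e^{\tau L_{sV}}$ is a finite sum of residues plus a uniformly bounded operator. Apart from the residues in $\operatorname{Re}\mu>0$, it grows at most polynomially.

The set of $s>0$ for which $sV$ is unstable is non-empty. It is open by the principle above, and its infimum $s_*$ is positive by the energy estimate. Avoiding the discrete set, choose $s_l^-\nearrow s_*$ with $0<s_l^-<s_*$, and unstable values $s_l^+\to s_*$. Put $V_*=s_*V$ and $V_l^\pm=s_l^\pm V$.
\end{proof}

\subsection{Transmission between two bubbles}
Let $\mathcal N$ be the Newton kernel. For a symmetric matrix $Q$ put $\cT Q=\nabla(Q:\nabla^2\mathcal N)(e_1)\in\R^n$. Direct differentiation gives
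\begin{equation}\label{eq;T}
e_1\cdot\cT(p\otimes q+q\otimes p)=c_n\,p\cdot\Lambda q,\qquad\Lambda=n\,e_1\otimes e_1-I,\quad c_n\neq0 .
\end{equation}
The operator $\PP\Lambda$ is injective on $L^2_\sigma$. Indeed, its symbol on $\xi^\perp$ has the eigenvalues $-1$ and $n(1-\xi_1^2/|\xi|^2)-1$, which are non-zero almost everywhere.

A \emph{control} is a field $c(\tau,y)=\alpha(\tau)c_0(y)$ with $\alpha\in C_0^\infty(1,2)$ and $c_0\in C^\infty_{0,\sigma}$. Its size is $\sup_\tau(\|c\|_Z+\|\pt_\tau c\|_Z)$, where $Z=W^{2,1}\cap W^{2,\infty}$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Write $\widehat V(y)=2V(2y)$.

Fix $l$ and $l'\in\{l,l+1\}$. For controls $c,c'$ define an emitting and a receiving profile by
\begin{align*}
A^e_c(\tau)&=\widehat V_{l'}^++\chi(\tau-2)(\widehat V_{l'}^--\widehat V_{l'}^+)+c(\tau),\\
A^r_{c'}(\tau)&=V_l^-+\chi(\tau)(V_l^+-V_l^-)+c'(\tau).
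\end{align*}
Put $L=L_{V_l^+}$ and $\Pi=\Pi_l$, and let $\widehat\Pi$ be the unstable projection for $\widehat V^+_{l'}$. Given $\phi\in L^2_\sigma$, define $z_c$, $W$ and $\zeta$ by
\begin{equation}\label{eq;model}
\begin{aligned}
&\pt_\tau z_c=L_{A_c^e}z_c,\qquad z_c(0)=\phi,\\
&W_c(\tau)=\cT\int_0^\tau\!\!\int(A_c^e\otimes z_c+z_c\otimes A_c^e)\,dy\,d\tau',\qquad W=W_c-W_0,\\
&\pt_\tau\zeta=L_{A^r_{c'}}\zeta-W\cdot\nabla A^r_{c'},\qquad\zeta(0)=0 .
\end{aligned}
\end{equation}
By Lemma \ref{lem;threshold}, $|W(\tau)|\leq C(1+\tau)^C\|\phi\|_2$, while $e^{-\tau L}\Pi$ decays exponentially. Hence the limit
\[
Y_{c,c'}\phi=\lim_{\tau\to\infty}e^{-\tau L}\Pi\zeta(\tau)
\]
exists uniformly for $\|\phi\|_2\leq1$, and defines a bounded linear operator.

\begin{lemma}\label{lem;transmit}
There are $\gamma\in(0,\frac12)$ and finitely many pairs of controls $(c,c')$ of size at most $1/l$ with the following property. If $\|(I-\widehat\Pi)\phi\|_2\leq\gamma\|\phi\|_2$, then $\|Y_{c,c'}\phi\|_2\geq\gamma\|\phi\|_2$ for one of these pairs.
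\end{lemma}
\begin{proof}
The unit sphere of $\operatorname{Ran}\widehat\Pi$ is compact. So it suffices to find, for each non-zero $\phi\in\operatorname{Ran}\widehat\Pi$, arbitrarily small controls with $Y_{c,c'}\phi\neq0$.

\emph{Choice of $c$.} On $[0,2]$, the solution $z_0$ stays in $\operatorname{Ran}\widehat\Pi\setminus\{0\}\subset H^2$. Choose $c_0\in C^\infty_{0,\sigma}$ with $(c_0,\Lambda z_0(\frac32))=1$. Let $\alpha\geq0$ have integral one and support in $(\frac32,\frac32+h)$, and take $c=\ep\alpha c_0$. The derivative $\dot z=\pt_\ep z_c|_{\ep=0}$ vanishes for $\tau\leq\frac32$. On $[0,2]$ it is bounded in $L^2$, uniformly in $h$. By \eqref{eq;T},
\[
\pt_\ep\bigl(e_1\cdot W(\tfrac32+h)\bigr)\Big|_{\ep=0}
=c_n\int_{3/2}^{3/2+h}\bigl\{\alpha\,(c_0,\Lambda z_0)+(\widehat V^+_{l'},\Lambda\dot z)\bigr\}d\tau\to c_n
\]
as $h\to0$. Fix a small $h$ and then an arbitrarily small $\ep\neq0$. Then $\tau_0=\inf\{\tau\,;\,W(\tau)\neq0\}$ lies in $[\frac32,2)$.

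\emph{Choice of $c'$.} Take $\psi_0$ with $\Pi^*\psi_0\neq0$, and put $\psi(\tau)=(e^{-\tau L}\Pi)^*\psi_0$. This is a continuous curve of non-zero solenoidal $H^2$ fields. Since $W$ and $\zeta$ vanish for $\tau\leq\tau_0$,
\[
(Y_{c,c'}\phi,\psi_0)=-\int_{\tau_0}^\infty\bigl(W\cdot\nabla V_l^++M_{c'}(W+\zeta),\psi\bigr)d\tau .
\]
Let $\zeta_0$ be the solution $\zeta$ for $c'=0$. The derivative of this expression at $c'=0$, in a direction $\alpha_1c_1$, is $\int\alpha_1q\,d\tau$, where
\[
q(\tau)=(c_1,W\cdot\nabla\psi)+(c_1\otimes\zeta_0+\zeta_0\otimes c_1,\nabla\psi).
\]
Let $s_i$ be a maximum point of $|W|$ on $[\tau_0,\tau_0+1/i]$. Then $W(s_i)\neq0$ and $\|\zeta_0(s_i)\|_2\leq C|W(s_i)|/i$. Along a subsequence $W(s_i)/|W(s_i)|\to e$. The field $e\cdot\nabla\psi(\tau_0)\in L^2_\sigma$ is not zero, so we can choose $c_1\in C^\infty_{0,\sigma}$ not orthogonal to it. Then $q(s_i)\neq0$ for large $i$. With $\alpha_1$ concentrated near such an $s_i$, the derivative is not zero. Hence $Y_{c,c'}\phi\neq0$ for some arbitrarily small $c'$.
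\end{proof}

We call these pairs $(c,c')$, together with the pairs $(0,c')$, \emph{admissible} for $(l,l')$. We may take $\gamma=\gamma_{l'}$ to depend only on $l'$. By density, we fix a non-zero $\phi_{l'}\in C^\infty_{0,\sigma}$ with $\|(I-\widehat\Pi)\phi_{l'}\|_2\leq\gamma_{l'}\|\phi_{l'}\|_2$.

\subsection{A finite chain of bubbles}
Put
\[
r_k=2^{-k},\quad t_k=\frac1k,\quad P_k=e^{k^2},\quad D_k=e^{k^4},\quad\delta_k=D_k^{-n-1},
\]
and let $x_k=D_ke_1$ and $\Omega_k=B_1(x_k)$. We use indices $k\geq k_0$ and set $T=t_{k_0}$. Bubble $k$ has a type $l(k)$, where $l(k+1)-l(k)\in\{0,1\}$ and $l(k)\to\infty$.

\emph{Stage $k$} is the time interval $[t_{k+1},t_k]$, with the variable $\tau=(t-t_{k+1})/r_k^2$. For each stage we shall select a pair $(c,c')$ admissible for $(l(k),l(k+1))$, and put
\begin{equation}\label{eq;bubbles}
\begin{aligned}
\bar u_k(x,t)&=r_k^{-1}A^r_{c'}\bigl(\tau,(x-x_k)/r_k\bigr)&&\text{for }t\leq t_k,\\
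\bar u_{k+1}(x,t)&=r_k^{-1}A^e_c\bigl(\tau,(x-x_{k+1})/r_k\bigr)&&\text{for }t\geq t_{k+1}.
\end{aligned}
\end{equation}
The two definitions of $\bar u_k$ join smoothly at $t_k$. Near that time both equal $r_k^{-1}V^+_{l(k)}((x-x_k)/r_k)$.

We require the following for all $k\geq k_0$ and all admissible choices.
\begin{itemize}
\item The fields $\bar u_k(t)$ and $\phi_{l(k)}((\cdot-x_k)/r_{k-1})$ are supported in $\Omega_k$.
\item $\|\bar u_k(t)\|_2\leq1$ and $\|\bar u_k(t)\|_{C^{n+1}}\leq P_k$.
\item The evolution operators of $L_{\bar u_k(t)}$ on $L^2_\sigma$ are bounded by $P_k$ within $[0,t_{k+1}]$ and within $[t_k,T]$.
\end{itemize}
For fixed types, the last two quantities compared with $P_k$ are $O(2^{Ck})$, by scaling and Lemma \ref{lem;threshold}. So the requirements hold once $k\geq k_*(l(k))$, for a suitable function $k_*$. Below, ``for large $k$'' always means a condition of this form, independent of the length of the chain. All these conditions are met by taking $k_0$ large and letting $l(k)$ grow slowly enough.

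Fix $N>k_0$. For $k_0\leq j\leq N$ and $t_N\leq t\leq T$ consider the linear system
\begin{equation}\label{eq;system}
\pt_tw_j=L_{\bar u_j}w_j-M_{\bar u_j}h_j,\qquad h_j=\sum_{i\neq j}w_i .
\end{equation}
The data are $w_N(t_N)=\phi_{l(N)}((\cdot-x_N)/r_{N-1})$ and $w_j(t_N)=0$ for $j<N$. With $w=\sum_jw_j$, the system reads
\begin{equation}\label{eq;system2}
\pt_tw_j-\Delta w_j=-\PP\nabla\cdot\Phi_j,\qquad\Phi_j=\bar u_j\otimes w+w\otimes\bar u_j .
\end{equation}
Put
\[
b_j(t)=\sup_{s\leq t}\|h_j(s)\|_{C^{n+1}(\Omega_j)},\quad
m_j(t)=b_j(t)+\sup_{s\leq t}\|w_j(s)\|_2,\quad
\rho_j=\|w_j(t_j)\|_2 .
\]
For $|x|\geq1$ and $t\leq1$, the kernel of $e^{t\Delta}\PP\nabla\cdot$ acts on a symmetric matrix $Q$ as
\begin{equation}\label{eq;kernel}
\nabla(Q:\nabla^2\mathcal N)(x)+O(e^{-|x|^2/8}|Q|),
\end{equation}
and this formula may be differentiated. It follows from $e^{t\Delta}\mathcal N=\mathcal N-\int_0^t\Gamma_s\,ds$, where $\Gamma_s$ is the heat kernel. Now $\|\Phi_i\|_1\leq Cm_i$, and the heat flow of $w_N(t_N)$ is $O(e^{-D_N}m_N)$ on the other balls. Hence
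\begin{equation}\label{eq;coupling}
b_j\leq C\sum_{i\neq j}\delta_{\max\{i,j\}}m_i,\qquad\|M_{\bar u_j}h_j\|_2\leq CP_jb_j,
\end{equation}
with $C=C(n)$. Let $\Pi^{(j)}$ be the unstable projection of $L_{\bar u_j(t_j)}$, a rescaled copy of $\Pi_{l(j)}$.

\begin{lemma}\label{lem;chain}
Admissible pairs for the stages $N-1,\dots,k_0$ can be selected so that, for $k_0\leq j\leq N$, we have $\rho_j>0$ and
\begin{equation}\label{eq;ind}
\sum_im_i(t_j)\leq P_j\rho_j,\qquad
\|(I-\Pi^{(j)})w_j(t_j)\|_2\leq\gamma_{l(j)}\rho_j,\qquad
\rho_{j+1}\leq\delta_{j+1}\rho_j ,
\end{equation}
the last inequality being omitted for $j=N$.
\end{lemma}
\begin{proof}
The case $j=N$ is clear. Assume \eqref{eq;ind} for $j>k$, and consider stage $k$. By linearity we may normalize $\delta_{k+1}\rho_{k+1}=1$. Write $P=P_{k+1}$. In Steps 2 and 3, constants may depend on $l(k)$ and $l(k+1)$.

\emph{Step 1: the other bubbles.} The following bounds hold throughout the stage, for every admissible pair. By Duhamel's formula and \eqref{eq;ind},
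\begin{equation}\label{eq;passive}
m_j\leq CP_j^2b_j\quad(j<k),\qquad m_j\leq P_j^2\rho_j+CP_j^2b_j\quad(j>k).
\end{equation}
Let $m_<=\sum_{j<k}m_j$ and $m_>=\sum_{j>k}m_j$. We insert \eqref{eq;coupling} and sum. Since $\sum_{j\geq k_0}P_j^2\delta_j$ is small, and $\rho_j\leq\delta_j\rho_{k+1}$ for $j>k+1$, we get
\[
m_<\leq CP^2(\delta_km_k+\delta_{k+1}m_>),\qquad
m_>\leq CP^2\bigl(\rho_{k+1}+\delta_{k+1}(m_<+m_k)\bigr).
\]
Together with $b_k\leq C(\delta_km_<+\delta_{k+1}m_>)$, this gives for large $k$
\begin{equation}\label{eq;others}
\begin{gathered}
m_<\leq CP^4(1+\delta_km_k),\qquad\delta_{k+1}m_>\leq CP^2(1+\delta_{k+1}^2m_k),\\
b_k\leq CP^2+\delta_km_k .
\end{gathered}
\end{equation}
At $t=t_{k+1}$, the first bound in \eqref{eq;passive} holds for $j=k$ too. So $m_k(t_{k+1})\leq CP^4$.

\emph{Step 2: excitation of bubble $k$.} Since $\|\nabla\bar u_k\|_\infty\leq Cr_k^{-2}$, the energy estimate for \eqref{eq;system} and \eqref{eq;others} give
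\begin{equation}\label{eq;gronwall}
m_k\leq CP^4e^{C\tau}.
\end{equation}
Let $0\leq\tau\leq\tau_*:=k^{5/2}$. We claim that
\begin{equation}\label{eq;signal}
h_k(t)=\delta_{k+1}\cT\int_{t_N}^t\!\int\Phi_{k+1}\,dx\,ds+O(e^{-3k^3})\qquad\text{in }C^1(\Omega_k).
\end{equation}
Indeed, the bubbles $j<k$ contribute $O(\delta_km_<)$, and the bubbles $j>k+1$ contribute $O(\delta_{k+2}m_>)$. For $x\in\Omega_k$ and $x'\in\Omega_{k+1}$ we have
\[
x-x'=-D_{k+1}\bigl(e_1+O(e^{-4k^3})\bigr).
\]
The leading term of \eqref{eq;kernel} is odd and homogeneous of degree $-n-1$. So $w_{k+1}$ equals the main term of \eqref{eq;signal} up to $O(e^{-4k^3}\delta_{k+1}m_>)$. By \eqref{eq;others} and \eqref{eq;gronwall}, all these errors are $O(e^{-3k^3})$.

Moreover $b_{k+1}\leq CP^2$ on this time interval. So the presence of $h_{k+1}$ after $t_{k+1}$ changes $\Phi_{k+1}$ by only $O(P^4)$ in $L^1$. After multiplication by $\delta_{k+1}$, this too is absorbed in the error of \eqref{eq;signal}.

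Put $\phi(y)=w_{k+1}(x_{k+1}+r_ky,t_{k+1})$, so that $\delta_{k+1}\|\phi\|_2=r_k^{-n/2}$. By \eqref{eq;ind} and Lemma \ref{lem;transmit}, there is a pair with $\|Y_{c,c'}\phi\|_2\geq\gamma\|\phi\|_2$.

Run the stage once with $(c,c')$ and once with $(0,c')$. The two runs agree up to $t_{k+1}$ and have the same $\bar u_k$. By \eqref{eq;signal}, the difference of the two fields $h_k$ is $\delta_{k+1}r_k^{n+1}W(\tau)+O(e^{-3k^3})$, with $W$ as in \eqref{eq;model}. By the energy estimate, the difference of the two fields $w_k$ is therefore
\[
\delta_{k+1}r_k^{n+1}\zeta\bigl(\tau,(x-x_k)/r_k\bigr)+O(e^{-2k^3})\qquad\text{in }L^2 .
\]
Choose $\beta>0$ such that the unstable eigenvalues of $L$ have real part greater than $2\beta$. For large $k$ we have $\|e^{-\tau_*L}\Pi\zeta(\tau_*)\|_2\geq\gamma\|\phi\|_2/2$. Hence $\|\Pi\zeta(\tau_*)\|_2\geq C^{-1}e^{2\beta\tau_*}\|\phi\|_2$. So, for large $k$, at least one of the two runs satisfies
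\begin{equation}\label{eq;seed}
\|\Pi^{(k)}w_k\|_2\geq e^{\beta\tau_*}\geq P^7\qquad\text{at }\tau=\tau_*.
\end{equation}
We select that run.

\emph{Step 3: amplification.} For $\tau\geq2$, the field $\bar u_k$ is independent of time until the end of the stage. By Lemma \ref{lem;threshold}, \eqref{eq;others}, and \eqref{eq;gronwall} at $\tau=2$,
\begin{equation}\label{eq;stable}
\|(I-\Pi^{(k)})w_k\|_2\leq CP^5+CP^2\delta_km_k .
\end{equation}
Choose an inner product on $\operatorname{Ran}\Pi$ with $\langle Lg,g\rangle\geq2\beta\langle g,g\rangle$. Transfer it to $\operatorname{Ran}\Pi^{(k)}$ by the $L^2$-isometric rescaling. Let $\eta(\tau)$ be the resulting norm of $\Pi^{(k)}w_k$, and let $\eta^*(\tau)=\max_{[2,\tau]}\eta$. By \eqref{eq;others} and \eqref{eq;stable}, $m_k\leq C(\eta^*+P^5)$. Hence, where $\eta>0$,
\[
\eta'\geq2\beta\eta-CPb_k\geq2\beta\eta-CP^3-CP\delta_k\eta^* .
\]
Thus $\eta'\geq\beta\eta$ whenever $\eta=\eta^*\geq P^6$. We have $\eta(2)\leq CP^4$, and by \eqref{eq;seed} $\eta$ reaches $P^6$ before $\tau_*$. From the first such time on, $\eta$ therefore increases and satisfies $\eta'\geq\beta\eta$.

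The stage ends at $\tau=4^k/(k(k+1))$. There $\eta\geq\exp(3^k)$ for large $k$, and $\eta$, $\rho_k$ and $m_k$ are comparable. The three inequalities \eqref{eq;ind} for $j=k$ now follow from \eqref{eq;others}, from \eqref{eq;stable}, and from $\rho_{k+1}=1/\delta_{k+1}$, respectively.
\end{proof}

\subsection{Completion of the proof}
Let $w_j^N$ be the solution given by Lemma \ref{lem;chain}, normalized by $\rho_{k_0}=1$ and extended by zero for $t<t_N$. Then $\sum_im_i(T)\leq P_{k_0}$, and $\rho_j\leq\delta_j$ for $j>k_0$. By \eqref{eq;coupling} and \eqref{eq;passive},
\begin{equation}\label{eq;final}
m_j(T)\leq CP_j^2\delta_j,
\end{equation}
with $C$ independent of $j$ and $N$.

Each stage has only finitely many admissible pairs. Along a diagonal subsequence, therefore, each $\bar u_j$ is eventually independent of $N$, and $\sum_jw_j^N$ converges weakly $*$ in $L^\infty(0,T;L^2_\sigma)$ to some $w$. By \eqref{eq;system2}, for every $t$,
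\[
w_j^N(t)\rightharpoonup w_j(t):=-\int_0^te^{(t-s)\Delta}M_{\bar u_j}w\,ds\qquad\text{in }L^2 .
\]
The bound \eqref{eq;final} persists in the limit, and $w=\sum_jw_j$. Since $\Pi^{(k_0)}$ has finite rank, \eqref{eq;ind} gives $\|\Pi^{(k_0)}w_{k_0}(T)\|_2\geq1/2$. By the formula for $w_{k_0}$, it follows that $w\neq0$.

Next we check the regularity of $w$. The energy estimate for \eqref{eq;system2} in $H^{n+1}$ reads
\[
\frac d{dt}\|w_j\|_{H^{n+1}}^2+\|\nabla w_j\|_{H^{n+1}}^2\leq CP_j^2\bigl(\|w_j\|_{H^{n+1}}^2+b_j^2\bigr).
\]
Interpolating $H^{n+1}$ between $L^2$ and $H^{n+2}$ and using \eqref{eq;final}, we obtain $\sup_t\|w_j\|_{H^{n+1}}\leq CP_j^C\delta_j$. So $\Phi_j$, which is supported in $\Omega_j$, satisfies $\|\Phi_j\|_{C^1}\leq CP_j^C\delta_j$. Hence $\sum_j\nabla\cdot\Phi_j\in L^\infty(0,T;L^p)$ for all $p$. It follows that $w\in C([0,T];W^{1,p})$ for $1<p<\infty$, and that $w$ solves \eqref{eq;lin} with $\bar u=\sum_k\bar u_k$.

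It remains to examine $\bar u$ and the force \eqref{eq;force}. Write $\bar u_k=r_k^{-1}A_k(t,(x-x_k)/r_k)$. Since $l(k)\to\infty$,
\begin{equation}\label{eq;profiles}
\sup_t\bigl(\|A_k-V_*\|_Z+r_k^2\|\pt_tA_k\|_Z\bigr)\to0\qquad\text{as }k\to\infty.
\end{equation}
Suppose that $\|g_k\|_1+\|g_k\|_\infty\leq\ep$ and that the terms of the following sum have disjoint supports. Then
\begin{equation}\label{eq;lacunary}
\Bigl\|\sum_kr_k^{-i}g_k\bigl((\cdot-x_k)/r_k\bigr)\Bigr\|_{\frac ni,\infty}\leq C\ep,\qquad0<i<n.
\end{equation}
Indeed, only terms with $r_k^i<\ep/\lambda$ can exceed $\lambda$. Each does so on a set of measure at most $r_k^{n-i}\ep/\lambda$, and these measures add up to at most $C(\ep/\lambda)^{n/i}$.

Apply \eqref{eq;lacunary} with $i=1$ to $\bar u$, and with $i=2$ to $\nabla\bar u$ and $\bar u\otimes\bar u$. If $n\geq4$, apply it also with $i=3$ to $\pt_t\bar u$, $\Delta\bar u$ and $\bar u\cdot\nabla\bar u$. By \eqref{eq;profiles}, each of these fields is a time independent element of $L^{\frac ni,\infty}$ plus a uniformly convergent series of continuous functions. So each belongs to $C([0,T];L^{\frac ni,\infty})$. For $n\geq4$ this gives $f\in C([0,T];L^{\frac n3,\infty})$.

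Let $n=3$. At any time at most two of the fields $\pt_t\bar u_k$ are non-zero, and $\|\pt_t\bar u_k\|_1=r_k^2\|\pt_tA_k\|_1\to0$ uniformly in $t$. So $\pt_t\bar u\in C([0,T];L^1)$. Hence $f=\nabla\cdot\mathcal F$ with
\[
\mathcal F=\nabla\Delta^{-1}\pt_t\bar u-\nabla\bar u+\bar u\otimes\bar u+w\otimes w\in C([0,T];L^{\frac32,\infty}).
\]

In both cases the fields $u=\bar u\pm w\in C([0,T];\Lw_\sigma)$ are distinct and have the initial value $a=\bar u(0)$. They solve $\pt_tu-\Delta u=\PP f-\PP\nabla\cdot(u\otimes u)$ as tempered distributions. By uniqueness for the heat equation, both satisfy (IE). This proves Theorem \ref{thm;non}. \qed

\end{document}
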